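\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\hB}{\widehat{B}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[Gaussian models with arbitrary kernels]{Gaussian stochastic volatility models with arbitrary kernels and discontinuous coefficients: Large deviations under sharp conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a sample path large deviation principle for the log-price in a Gaussian stochastic volatility model without any regularity assumption on the kernel. For continuous coefficients of regular growth, the principle holds if and only if the model is defined. A counterexample shows that this equivalence fails for general continuous coefficients. For Mocioalca--Viens processes, Fernique's condition is replaced by an explicit necessary and sufficient condition, which covers logarithmic Brownian motion with every parameter $\beta>0$. We also treat coefficients with jumps and, in super rough models, coefficients that are only measurable. As an application, we remove the linear growth restriction from the small-noise asymptotics of call options.
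\end{abstract}
\maketitle

\section{Introduction}\label{S:1}
The purpose of this paper is to find out which hypotheses are needed for a sample path large deviation principle (LDP) in a Gaussian stochastic volatility model. Let $W$ and $B$ be independent standard Brownian motions, and let $\{\mathcal F_t\}$ be their augmented filtration. The asset price follows the equation
\begin{equation}\label{E:model}
dS_t=S_tb(t,\hB_t)dt+S_t\sigma(t,\hB_t)(\bar\rho\,dW_t+\rho\,dB_t),\qquad \hB_t=\int_0^tK(t,s)dB_s,
\end{equation}
where $0\le t\le T$, $S_0=s_0>0$, $\rho\in[-1,1]$, and $\bar\rho=\sqrt{1-\rho^2}$.

Following earlier work on fractional models \cite{FZ,G1,G2,CP}, Gulisashvili \cite[Theorem 4.2]{G} obtained a sample path LDP for the log-price under two assumptions. The $L^2$-modulus of continuity of $K$ must satisfy Fernique's integral condition, and $b$ and $\sigma$ must be continuous. His theorem applies to super rough models, such as those driven by the logarithmic Brownian motion (logBm) of Mocioalca and Viens \cite{MV} with parameter $\beta>1$.

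Later papers deal with multivariate and non-Gaussian models \cite{G3}, Volterra systems \cite{JP}, short-time regimes \cite{GPP,JOPZ}, and H\"older topologies \cite{Tak}. In all of them the volatility process and the coefficients are continuous. Garcia's theorem \cite{Gar} on stochastic integrals with c\`adl\`ag integrands already allows one to replace Fernique's condition by the continuity of $\hB$. We do not know of an earlier LDP for (\ref{E:model}) that allows unbounded volatility paths or coefficients that are discontinuous in the space variable.

Our first result, Theorem \ref{T:cont}, imposes no regularity on the kernel. Its only requirement, apart from the continuity of $b$ and $\sigma$ in $x$, is that a monotone majorant of $|b|+\sigma^2$ be integrable along the paths of some positive multiple of $\hB$. For exponential, power, and polynomial coefficients this just says that the scaled equation makes sense for one value of the noise parameter. Theorem \ref{T:fer} turns the requirement into a weighted form of Fernique's condition. For logBm, the exact admissible growth of the coefficients is
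\[
C\exp\{C|x|^{2/(1-\beta)}\}\quad\text{if }0<\beta<1,\qquad \exp\{Ce^{C|x|}\}\quad\text{if }\beta=1 .
\]

We then drop the continuity of the coefficients. Theorem \ref{T:jump} gives an LDP with an explicit rate function for coefficients with jumps. It holds for every kernel if $\rho\sigma$ is continuous in $x$, and for every $\rho$ in a class of super rough models containing all logarithmic ones. In that class, Theorem \ref{T:meas} allows a merely measurable drift when $\rho\sigma$ is continuous in $x$. In particular, both coefficients may be merely measurable when $\rho=0$.

One might hope that an LDP holds whenever the model is defined. Theorem \ref{T:counter} disproves this, even for models that satisfy all the hypotheses of \cite[Theorem 4.2]{G} except the convergence of Fernique's integral.

The proofs use the variational method of Bou\'e, Budhiraja, Dupuis, and Ellis \cite{BoD,BuD,DE}, which was applied to Volterra models in \cite{JP,G3}. The idea of recording the fraction of time spent on each side of a discontinuity comes from the theory of diffusions with discontinuous drift \cite{BDE,CS}. A different regularizing effect of logBm was found by Harang and Perkowski \cite{HP}.

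The paper is organized as follows. Section \ref{S:2} describes the models, and Section \ref{S:3} is devoted to super rough ones. The LDPs and counterexamples are stated in Section \ref{S:4}, and call options are treated in Section \ref{S:5}. Section \ref{S:6} contains the proofs of the theorems of Section \ref{S:4}.

\section{Gaussian Stochastic Volatility Models with Arbitrary Kernels}\label{S:2}
We write $\|\cdot\|$ for the norm of $L^2=L^2[0,T]$ and of $L^2\times L^2$, and $|E|$ for the Lebesgue measure of $E$. The space of continuous functions on $[0,T]$ vanishing at zero, with the uniform norm, is denoted by $\mathbb C_0$. The letter $\gamma$, with or without indices, denotes a standard normal variable.

\begin{definition}
A \emph{kernel} is a Borel function $K$ on $[0,T]^2$ such that $K(t,s)=0$ for $s>t$ and the slices $k_t=K(t,\cdot)$ satisfy $0<\|k_t\|<\infty$ for $t\in(0,T]$.
\end{definition}

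We fix a progressively measurable version of $\hB$ and set $\K f(t)=\int_0^tK(t,s)f(s)ds$ for $f\in L^2$. Let $\mathcal R$ be the closure of the linear space $\K(L^2)$ under convergence in measure. If $(e_j)$ is an orthonormal basis of $L^2$, then $\hB_t=\sum_j\K e_j(t)\int_0^Te_jdB$ a.s.\ for every $t$. By Fubini's theorem, $\hB\in\mathcal R$ a.s.

The coefficients $b$ and $\sigma$ are Borel functions on $[0,T]\times\mathbb R$. We say that the model is \emph{defined at level} $\ep>0$ if
\[
\int_0^T(|b|+\sigma^2)(t,\sqrt\ep\hB_t)dt<\infty\quad\text{a.s.}
\]
In that case the scaled log-price $X^{(\ep)}=\log(S^{(\ep)}/s_0)$ is given by
\begin{equation}\label{E:X}
X^{(\ep)}_t=\int_0^t\Big(b-\frac\ep2\sigma^2\Big)(s,\sqrt\ep\hB_s)ds+\sqrt\ep\int_0^t\sigma(s,\sqrt\ep\hB_s)(\bar\rho\,dW_s+\rho\,dB_s).
\end{equation}
A \emph{majorant} is a Borel function $F:[0,T]\times[0,\infty)\to[0,\infty)$, nondecreasing in the second variable, such that $|b(t,x)|+\sigma(t,x)^2\le F(t,|x|)$.

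\medskip
\noindent\underline{Assumption G:} There are a majorant $F$ and a number $\delta>0$ such that
\begin{equation}\label{E:G}
\int_0^TF(t,\delta|\hB_t|)dt<\infty\quad\text{a.s.}
\end{equation}

\begin{definition}
The coefficients have \emph{regular growth} if there are a majorant $F$, a constant $C$, and $\theta\in L^1[0,T]$ such that $F(t,r)\le\theta(t)+C\sum_\pm(|b|+\sigma^2)(t,\pm r)$.
\end{definition}

This holds if each of $|b(t,\cdot)|$ and $|\sigma(t,\cdot)|$ is monotone or convex, as one sees by taking $F(t,r)=\max_\pm|b(t,\pm r)|+\max_\pm\sigma(t,\pm r)^2$. It also holds for polynomials in $x$ that do not depend on $t$. Thus models of Bergomi and Stein--Stein type with constant drift are included.

\begin{lemma}\label{L:def}
\textup{(i)} Under Assumption G, the model is defined at every level $\ep\le\delta^2$.

\textup{(ii)} If the coefficients have regular growth and the model is defined at some level, then Assumption G holds.

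\textup{(iii)} If $\hB\in L^\infty[0,T]$ a.s., then Assumption G holds for all locally bounded coefficients. Otherwise there is a continuous function $\sigma(x)$ for which the model is not defined at any level.
\end{lemma}
\begin{proof}
Part (i) and the first statement in (iii) are immediate. Part (ii) holds because $\hB$ and $-\hB$ have the same law. Suppose $\PP(\hB\notin L^\infty)=2\alpha>0$. Choose $c_n>0$ so that $|\{t:|\hB_t|>n^2\}|\ge c_n$ with probability at least $\alpha$. Let $\sigma$ be a positive continuous increasing function of $|x|$ with $\sigma(n)^2\ge n/c_n$. Then $\PP(\int_0^T\sigma(\sqrt\ep\hB_t)^2dt\ge n)\ge\alpha$ for all $n\ge\ep^{-1/2}$.
\end{proof}

The hypotheses of \cite[Theorem 4.2]{G} make $\hB$, $b$, and $\sigma$ continuous. By part (iii), they imply Assumption G.

\section{Super Rough Models and a Weighted Fernique Condition}\label{S:3}
Let $d(t,t')=\|k_t-k_{t'}\|$. We call $K(t,s)=\tau(t-s)\one_{\{s<t\}}$ a \emph{Mocioalca--Viens kernel} if $\tau\in L^2$ is positive and nonincreasing. For such a kernel put $\eta(x)^2=\int_0^x\tau(s)^2ds$. Since $(\tau(s)-\tau(s+x))^2\le\tau(s)^2-\tau(s+x)^2$, we have, as in \cite{MV},
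\begin{equation}\label{E:MV}
\eta(|t-t'|)\le d(t,t')\le2\eta(|t-t'|).
\end{equation}
The super rough models for which our results are strongest are the following.

\medskip
\noindent\underline{Assumption S:} $K$ is a Mocioalca--Viens kernel, and $\eta$ is slowly varying at zero, that is, $\eta(cx)/\eta(x)\to1$ as $x\downarrow0$ for every $c>0$.
\medskip

The process logBm corresponds to $\eta(x)=(\log\frac1x)^{-\beta/2}$ and $T<e^{-\beta-1}$. It satisfies Assumption S for every $\beta>0$, and Fernique's condition only for $\beta>1$.

For any positive nondecreasing function $\eta$ on $(0,T]$, set
\[
D(u)=\int_u^{T/2}\frac{\eta(x)\,dx}{x\sqrt{\log(T/x)}},\qquad 0<u\le T/2.
\]
Fernique's condition says that $D$ is bounded. The next theorem is a variant of classical results on the boundedness and Orlicz integrability of Gaussian paths \cite{MS,MP,Web}. Its proof follows the usual chaining and tree comparison arguments.

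\begin{theorem}\label{T:fer}
Let $K$ be a kernel with $d(t,t')\le2\eta(|t-t'|)$, and let $F(t,r)=F(r)$ be finite, nonnegative, and nondecreasing. If
\begin{equation}\label{E:wF}
\int_0^{T/2}F(cD(u))du<\infty\quad\text{for some }c>0,
\end{equation}
then (\ref{E:G}) holds for some $\delta>0$. If both inequalities in (\ref{E:MV}) hold, then the converse is also true.
\end{theorem}
\begin{proof}
Put $h_j=T2^{-2^j}$, $\eta_j=\eta(h_j)$, and $D_n=\sum_{j=0}^n2^{j/2}\eta_j$. Then $D_n\le D_{n+1}\le3D_n$. Splitting the integral at the points $h_j$ shows that $D(u)\asymp D_n$ for $h_{n+1}\le u\le h_n$, uniformly in $n\ge1$.

Assume (\ref{E:wF}), and let $\pi_jt=h_j\lfloor t/h_j\rfloor$ for $t<T$. We have $\PP(|\gamma|>2\cdot2^{j/2})\le2e^{-2^{j+1}}$ and $\sum_j2^{2^j}e^{-2^{j+1}}<\infty$. The union bound, Markov's inequality, and the Borel--Cantelli lemma therefore give, a.s.\ for all large $j$,
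\[
\max_t|\hB_{\pi_jt}-\hB_{\pi_{j-1}t}|\le4\cdot2^{j/2}\eta_{j-1},\qquad|\{t:|\hB_t-\hB_{\pi_jt}|>4\cdot2^{j/2}\eta_j\}|\le h_j .
\]
Hence the decreasing rearrangement of $|\hB|$ is at most $C_0+C_1D(u)$ for $u\le T/4$, where $C_0$ is a finite random variable and $C_1$ is a constant. Since $F(\delta C_0+\delta C_1D)\le F(2\delta C_0)+F(2\delta C_1D)$, we obtain (\ref{E:G}) with $\delta=c/(2C_1)$.

For the converse we may assume that $D_n\to\infty$. Fix $n\ge2$. For an integer sequence $w=(w_2,\dots,w_n)$ with $0\le w_j<h_{j-1}/(2h_j)=2^{2^{j-1}-1}$, put $t_w=\sum_j2w_jh_j$. If $w$ and $w'$ first differ at the index $j$, then $|t_w-t_{w'}|\ge h_j$. In particular, the intervals $[t_w,t_w+h_n)\subset[0,T]$ are disjoint.

Define $\alpha_j\ge0$ by $2\sum_{i=j}^n\alpha_i^2=\eta_j^2$, and consider the process $w\mapsto\sum_j\alpha_j\gamma_{w_2,\dots,w_j}$ with independent $\gamma$'s. By (\ref{E:MV}), for $0\le y<h_n$ its canonical metric is dominated by that of $w\mapsto\hB_{t_w+y}$. Let $M(y)=\max_w\hB_{t_w+y}$. The Sudakov--Fernique inequality and a greedy choice of $w_2,w_3,\dots$ give, for large $n$,
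\[
\E M(y)\ge c_1\sum_{j=2}^n2^{j/2}\alpha_j\ge2c_2D_n,
\]
with $c_1,c_2>0$ independent of $n$. In the second step we used $\eta_j\le\sqrt2\sum_{i\ge j}\alpha_i$.

The Gaussian Poincar\'e inequality gives $\operatorname{Var}M(y)\le4\eta(T)^2$. Therefore $\PP(M(y)\ge c_2D_n)\ge\frac12$ for large $n$, and with probability at least $\frac13$,
\[
|\{t:\hB_t\ge c_2D_n\}|\ge|\{y\in[0,h_n):M(y)\ge c_2D_n\}|\ge h_n/4 .
\]
Thus (\ref{E:G}) forces $h_nF(\delta c_2D_n)$ to be bounded. For small $c$ we have $cD(u)\le\delta c_2D_{n-1}$ on $[h_{n+1},h_n]$. Now (\ref{E:wF}) follows from $\sum_nh_n/h_{n-1}<\infty$.
\end{proof}

\begin{corollary}\label{C:log}
Let $\hB$ be logBm, and let $F$ be as in Theorem \ref{T:fer}. If $\beta>1$, then (\ref{E:G}) always holds. If $\beta\le1$, then it holds for some $\delta>0$ if and only if, for some $C$,
\begin{equation}\label{E:growth}
F(r)\le C\exp\{Cr^{2/(1-\beta)}\}\quad(0<\beta<1),\qquad F(r)\le\exp\{Ce^{Cr}\}\quad(\beta=1).
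\end{equation}
\end{corollary}
\begin{proof}
As $u\to0$, the function $D(u)$ is of order $(\log\frac1u)^{(1-\beta)/2}$, $\log\log\frac1u$, or $1$, according as $\beta<1$, $\beta=1$, or $\beta>1$. So (\ref{E:growth}) implies (\ref{E:wF}) for small $c$. Conversely, (\ref{E:wF}) and monotonicity show that $uF(cD(u))$ is bounded, which gives (\ref{E:growth}).
\end{proof}

\section{Large Deviation Principles}\label{S:4}
A rate function is a lower semicontinuous map $Q:\mathbb C_0\to[0,\infty]$, and it is good if its level sets are compact. We say that \emph{the LDP holds with rate function $Q$} if the model is defined at all small levels and, for every Borel set $\mathcal A\subset\mathbb C_0$,
\[
-\inf_{\mathcal A^\circ}Q\le\liminf_{\ep\downarrow0}\ep\log\PP(X^{(\ep)}\in\mathcal A)\le\limsup_{\ep\downarrow0}\ep\log\PP(X^{(\ep)}\in\mathcal A)\le-\inf_{\bar{\mathcal A}}Q .
\]
For $l,f\in L^2$ and $g\in\mathbb C_0$, set
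\begin{align}
\Phi(l,f)(t)&=\int_0^t\big[b(s,\K f(s))+\sigma(s,\K f(s))(\bar\rho l(s)+\rho f(s))\big]ds,\nonumber\\
\widehat Q_T(g)&=\inf\big\{\tfrac12\|(l,f)\|^2:\Phi(l,f)=g\big\},\label{E:Q}
\end{align}
where $\inf\emptyset=\infty$. Under Assumption G the integral converges, by Lemma \ref{L:ui} below. The function $\widehat Q_T$ is the rate function of \cite{G}, written in terms of the derivatives of Cameron--Martin paths.

\begin{theorem}\label{T:cont}
Let $K$ be any kernel and let $\rho\in[-1,1]$. Suppose that Assumption G holds and that $b(t,\cdot)$ and $\sigma(t,\cdot)$ are continuous for every $t$. Then the LDP holds with the good rate function $\widehat Q_T$.
\end{theorem}

Combining this with Lemma \ref{L:def} and Section \ref{S:3}, we obtain necessary and sufficient conditions.

\begin{corollary}\label{C:sharp}
\textup{(i)} For any kernel and for coefficients of regular growth that are continuous in $x$, the LDP holds if and only if the model is defined at some level.

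\textup{(ii)} Suppose in addition that $K$ is a Mocioalca--Viens kernel and that the coefficients do not depend on $t$. Then the LDP holds if and only if $F(r)=\max_{|x|\le r}(|b(x)|+\sigma(x)^2)$ satisfies (\ref{E:wF}). For logBm with $\beta\le1$, this is condition (\ref{E:growth}).

\textup{(iii)} For a given kernel, the LDP holds for all continuous $b$ and $\sigma$ if and only if $\hB\in L^\infty[0,T]$ a.s.
\end{corollary}

We turn to coefficients with jumps. A function $\phi(t,x)$ is called \emph{regulated} if the one-sided limits $\phi(t,x\pm)$ exist and are finite for all $(t,x)$. For $p\in[0,1]$ put $\phi_p(t,x)=p\phi(t,x+)+(1-p)\phi(t,x-)$. With $a=\sigma^2$ and $\Delta=\sigma(t,x+)-\sigma(t,x-)$, define $v_p\ge0$ by
\begin{equation}\label{E:v}
v_p^2=a_p-\rho^2(\sigma_p)^2=\bar\rho^2a_p+\rho^2p(1-p)\Delta^2 .
\end{equation}
For functions $z,l,f,p$ of time, let
\[
\Gamma(z;l,f,p)(t)=\int_0^t\big[b_{p(s)}+\rho\sigma_{p(s)}f(s)+v_{p(s)}l(s)\big]ds,
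\]
where the coefficients are evaluated at $(s,z(s))$.

The number $p(s)$ represents the proportion of time near $s$ that the scaled volatility process spends above $z$. The available proportions form the set $\mathcal P$, defined as the weak closure in $L^2$ of
\[
\{\one_{\{z>0\}}:z\in\mathcal R,\ z\ne0\text{ a.e.}\}.
\]
This set is weakly compact. It is nonempty, since almost every path of $\hB$ can serve as $z$. If $\K(L^2)$ is dense in measure, then $\mathcal P$ consists of all measurable functions $p:[0,T]\to[0,1]$. This happens for every convolution kernel: by Titchmarsh's convolution theorem the adjoint of $\K$ is injective, so $\K(L^2)$ is dense in $L^2$. Set
\begin{equation}\label{E:Qj}
\widetilde Q_T(g)=\inf\big\{\tfrac12\|(l,f)\|^2:l,f\in L^2,\ p\in\mathcal P,\ \Gamma(\K f;l,f,p)=g\big\}.
\end{equation}

\begin{theorem}\label{T:jump}
Suppose that Assumption G holds and that $b$ and $\sigma$ are regulated. Then $\widetilde Q_T$ is a good rate function, and the large deviation upper bound holds with $\widetilde Q_T$. The LDP holds with this rate function in each of the following cases:

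\textup{(a)} $K$ is arbitrary, and $\rho\sigma(t,\cdot)$ is continuous for every $t$;

\textup{(b)} $\rho\in[-1,1]$ is arbitrary, and Assumption S holds.
\end{theorem}

For coefficients that are continuous in $x$ we have $v_p=\bar\rho|\sigma|$. Changing the sign of $l$ where $\sigma<0$ gives $\widetilde Q_T=\widehat Q_T$. Hence Theorem \ref{T:cont} follows from Theorem \ref{T:jump}(a).

For general Borel coefficients, call $f\in L^2$ \emph{generic} if, for a.e.\ $t$, the functions $b(t,\cdot)$ and $\sigma(t,\cdot)$ are approximately continuous at $\K f(t)$. Let $Q_T^\circ$ be given by (\ref{E:Q}) with the infimum restricted to generic $f$. Let $Q_T^*$ be the greatest lower semicontinuous minorant of $Q_T^\circ$.

\begin{theorem}\label{T:meas}
Suppose that Assumptions G and S hold. Let $b$ and $\sigma$ be Borel functions, and if $\rho\neq0$ let $\sigma(t,\cdot)$ be continuous for every $t$. Then the LDP holds with the good rate function $Q_T^*$.
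\end{theorem}

The last theorem of this section shows that the remaining hypotheses cannot simply be deleted.

\begin{theorem}\label{T:counter}
\textup{(a)} There are a kernel such that $t\mapsto k_t$ is continuous from $[0,T]$ to $L^2$, and a jointly continuous $b$, with the following property. For $\sigma\equiv1$ and $\rho=0$, the model is defined at every level $\ep\in(0,1]$, but the LDP does not hold with any rate function.

\textup{(b)} There are a kernel for which $\hB$ has bounded paths, and a bounded Borel function $b$ that is continuous in $x$ except at $x=0$, such that for $\sigma\equiv1$ and $\rho=0$ the LDP does not hold with any rate function.

\textup{(c)} For $\hB=B$, $T=2$, $\rho=1$, $b=-|x|$, and $\sigma=\one_{\{x>0\}}$, the large deviation lower bound with $\widetilde Q_T$ is false.
\end{theorem}

The proofs are given in Section \ref{S:6}, and they rest on two observations. First, the Cameron--Martin theorem converts the almost sure condition (\ref{E:G}) into uniform integrability over balls of controls (Lemma \ref{L:ui}). This replaces all estimates of the increments of $\hB$. Second, under Assumption S, the part of $\sqrt\ep\hB$ that comes from time scales much longer than $\ep$ can be cancelled at negligible cost. What remains decorrelates on a time scale much shorter than $\ep$, too quickly for a control of bounded energy to affect it (Lemma \ref{L:scales}). This residual noise averages the coefficients.

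\begin{remark}
Two questions are left open, both for $\rho\ne0$. We do not determine whether an LDP holds when $\sigma$ has jumps and Assumption S fails, or when Assumption S holds and $\sigma$ is not regulated.
\end{remark}

\section{Applications}\label{S:5}
By the contraction principle, each LDP above gives a small-noise LDP for $X_T^{(\ep)}$. In the setting of Theorem \ref{T:jump}, its good rate function is $I_T(x)=\inf\{\widetilde Q_T(g):g(T)=x\}$.

Let $b\equiv r$ be the interest rate, and consider the call price $C(\ep)=e^{-rT}\E(S_T^{(\ep)}-s_0e^y)^+$. Its asymptotics were found in \cite[Theorem 5.6]{G} for $\sigma$ of at most linear growth. The next theorem needs neither this restriction nor the martingale property of the discounted price. It applies, for example, to exponential volatility functions of logBm with any $\beta>0$.

\begin{theorem}
Suppose the hypotheses of Theorem \ref{T:jump}, case \textup{(a)} or \textup{(b)}, hold with $b\equiv r$ and $|\rho|<1$. If $y>rT$, then
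\[
\lim_{\ep\downarrow0}\ep\log C(\ep)=-\inf_{x\ge y}I_T(x).
\]
\end{theorem}
\begin{proof}
The process $M_t=\exp\{X^{(\ep)}_t-rt\}$ is a positive continuous local martingale, hence a supermartingale. For $L>1$, optional stopping at the hitting time of $L$ gives $\E[M_T;\max M\ge L]\le L\PP(\max M\ge L)$. Therefore
\[
C(\ep)\le s_0L\Big[\PP(X_T^{(\ep)}\ge y)+\PP\big(\max_t(X_t^{(\ep)}-rt)\ge\log L\big)\Big].
\]
The level sets of $\widetilde Q_T$ are bounded. Letting $\ep\to0$ and then $L\to\infty$, we obtain the upper estimate.

For $x>y$ we have $C(\ep)\ge s_0e^{-rT}(e^x-e^y)\PP(X_T^{(\ep)}>x)$. This gives the lower estimate with $\inf_{x>y}I_T(x)$. It remains to see that this infimum is at most $I_T(y)$. Suppose $\Gamma(\K f;l,f,p)(T)=y$. Since $y\ne rT$ and $v_p\ge\bar\rho|\sigma_p|$, we have $\|v_p\|>0$. Replacing $l$ by $l+\alpha v_p$ with $\alpha>0$ increases the terminal value, and the change in cost tends to zero with $\alpha$.
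\end{proof}

\section{Proofs of Theorems \ref{T:jump}, \ref{T:meas}, and \ref{T:counter}}\label{S:6}
Assumption G is in force in Subsections \ref{SS:1}--\ref{SS:5}. Replacing $F(t,r)$ by $F(t,r+)$ and $\delta$ by $\delta/2$, we may assume that $F$ is right-continuous in $r$. Then $F$ also dominates the one-sided limits of $|b|+\sigma^2$. We abbreviate the function $t\mapsto\phi(t,z(t))$ to $\phi(z)$. Uniform integrability always refers to Lebesgue measure on $[0,T]$.

\subsection{Uniform Integrability and Controlled Processes}\label{SS:1}
\begin{lemma}\label{L:ui}
For every $M$, the family $\{F(|\K f|):\|f\|\le M\}$ is uniformly integrable.
\end{lemma}
\begin{proof}
For a Borel set $E\subset[0,T]$ put $U_E(z)=\int_EF(|z|)dt$. Since $|x|\le\max_\pm|x'\pm x|$ for all real $x,x'$,
\begin{equation}\label{E:sym}
U_E(\K f)\le U_E(\delta\hB+\K f)+U_E(\delta\hB-\K f).
\end{equation}
Let $\alpha>0$. The Cameron--Martin formula and the Cauchy--Schwarz inequality give
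\[
\PP(U_E(\delta\hB\pm\K f)>\alpha)\le e^{M^2/(2\delta^2)}\,\PP(U_E(\delta\hB)>\alpha)^{1/2}.
\]
By (\ref{E:G}), $U_E(\delta\hB)\to0$ a.s.\ as $|E|\to0$. So the right-hand side is less than $\frac12$ once $|E|$ is below a threshold that does not depend on $f$. Then both terms on the right of (\ref{E:sym}) are at most $\alpha$ with positive probability. The left-hand side is not random, so $U_E(\K f)\le2\alpha$. Covering $[0,T]$ by finitely many short intervals also gives boundedness in $L^1$.
\end{proof}

Let $\mathcal U_M$ be the set of progressively measurable $u=(l,f)$ with $\|u\|\le M$ a.s. For such $u$, put
\[
Z=\sqrt\ep\hB+\K f,\qquad Y^{\ep,u}_t=\int_0^t\big[b(Z)+\sigma(Z)(\bar\rho l+\rho f)\big]ds .
\]
If $2\sqrt\ep\le\delta$, then
\begin{equation}\label{E:dom}
F(|Z|)\le F(\delta|\hB|)+F(|\K(2f)|).
\end{equation}
Hence, for almost every sample point, the functions $F(|Z|)$ lie in a uniformly integrable family that does not depend on $\ep$ or on $u\in\mathcal U_M$.

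The Bou\'e--Dupuis formula \cite{BoD} states that, for a bounded Borel functional $H$,
\[
-\ep\log\E e^{-H(W,B)/\ep}=\inf_{M}\inf_{u\in\mathcal U_M}\E\Big[\tfrac12\|u\|^2+H\Big((W,B)+\ep^{-1/2}\int_0^\cdot u\,ds\Big)\Big].
\]
Up to a prescribed error $\alpha>0$, one may fix a value of $M$ that depends only on $\alpha$ and $\sup|H|$ (see \cite[Section 3.2]{BuD}). We take $H=\Psi(X^{(\ep)})$, where $\Psi$ is bounded and Lipschitz on $\mathbb C_0$.

By Girsanov's theorem, the shift turns $\sqrt\ep\hB$ into $Z$, and $Z_t$ has a density for $t>0$. It turns $X^{(\ep)}$ into
\[
Y^{\ep,u}+\sqrt\ep\int_0^\cdot\sigma(Z)(\bar\rho\,dW+\rho\,dB)-\frac\ep2\int_0^\cdot\sigma(Z)^2ds .
\]
By (\ref{E:dom}), $\|\sigma(Z)\|$ is bounded by a single finite random variable. So the last two terms tend to zero in probability in $\mathbb C_0$, uniformly over $\mathcal U_M$.

Put $J(\ep,u)=\frac12\|u\|^2+\Psi(Y^{\ep,u})$. For a good rate function $Q$, consider the following statements.
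\begin{enumerate}
\item[(U)] If $M>0$, $\ep_n\to0$, and $u_n\in\mathcal U_M$, then along some subsequence $\liminf J(\ep_n,u_n)\ge\inf(Q+\Psi)$ a.s.
\item[(L)] For every $\alpha>0$ there are $M$ and $u^\ep\in\mathcal U_M$ such that $J(\ep,u^\ep)$ converges in probability to a constant not exceeding $\inf(Q+\Psi)+\alpha$.
\end{enumerate}
By Fatou's lemma and bounded convergence, (U) and (L) imply the Laplace upper and lower bound for $\Psi$, respectively. These bounds, for all bounded Lipschitz $\Psi$, imply the corresponding large deviation bounds \cite[Theorem 1.2.3 and Corollary 1.2.5]{DE}. It therefore suffices to verify goodness, (U), and (L).

\subsection{The Upper Bound in Theorem \ref{T:jump}}\label{SS:2}
\begin{lemma}\label{L:comp}
Let $b$ and $\sigma$ be regulated. Let $u_n=(l_n,f_n)$ be bounded in $L^2\times L^2$, and let $p_n\in\mathcal P$ and $z_n\in\mathcal R$. Suppose that $z_n-\K f_n\to0$ a.e.\ and that $\{F(|z_n|)\}$ is uniformly integrable. Then a subsequence of $g_n=\Gamma(z_n;l_n,f_n,p_n)$ converges in $\mathbb C_0$ to a function $g$ with $\widetilde Q_T(g)\le\liminf\frac12\|u_n\|^2$.
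\end{lemma}
\begin{proof}
By the Cauchy--Schwarz inequality, the derivatives $\dot g_n$ are uniformly integrable. Passing to a subsequence, we may assume that $\|u_n\|$ tends to its lower limit, $f_n\to f$ weakly in $L^2$, $g_n\to g$ uniformly, and $\dot g_n\to\dot g$ weakly in $L^1$. Then $z_n\to y:=\K f$ a.e.

We claim that $q_n=\one_{\{z_n>y\}}+p_n\one_{\{z_n=y\}}$ belongs to $\mathcal P$. Since $q_n$ depends weakly continuously on $p_n$, we may assume that $p_n=\one_{\{z>0\}}$, where $z\in\mathcal R$ and $z\ne0$ a.e. For all but countably many $c>0$, the function $z_n-y+cz\in\mathcal R$ is nonzero a.e. Moreover, $\one_{\{z_n-y+cz>0\}}\to q_n$ a.e.\ as $c\downarrow0$. This proves the claim, and we may assume that $q_n\to q\in\mathcal P$ weakly.

Write $\phi^{(n)}=\phi_{p_n}(z_n)$ and $\phi_q=\phi_q(y)$. For $\phi=b,\sigma,a$, the existence of one-sided limits gives $\phi^{(n)}-\phi_{q_n}(y)\to0$ a.e. By Vitali's theorem, $b^{(n)}\to b_q$ and $a^{(n)}\to a_q$ weakly in $L^1$, and $\sigma^{(n)}\to\sigma_q$ weakly in $L^2$. Now
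\[
\dot g_n=b^{(n)}+\rho\sigma_qf_n+\rho(\sigma^{(n)}-\sigma_q)f+\mathbf v_n\cdot\mathbf w_n,
\]
where $\mathbf v_n=(v^{(n)},\rho(\sigma^{(n)}-\sigma_q))$ and $\mathbf w_n=(l_n,f_n-f)$. We have
\[
|\mathbf v_n|^2=a^{(n)}-2\rho^2\sigma^{(n)}\sigma_q+\rho^2(\sigma_q)^2\to v_q^2\quad\text{weakly in }L^1,
\]
and $\|\mathbf w_n\|^2\to\Lambda^2:=\lim\|u_n\|^2-\|f\|^2$. Hence, for every bounded measurable $\psi$,
\[
\Big|\int_0^T\psi(\dot g-b_q-\rho\sigma_qf)dt\Big|=\lim_n\Big|\int_0^T\psi\,\mathbf v_n\cdot\mathbf w_n\,dt\Big|\le\Lambda\|\psi v_q\| .
\]
By the Riesz representation theorem, $\dot g-b_q-\rho\sigma_qf=v_ql$ for some $l$ with $\|l\|\le\Lambda$. Thus $g=\Gamma(\K f;l,f,q)$ and $\|(l,f)\|\le\lim\|u_n\|$.
\end{proof}

Taking $z_n=\K f_n$ and using Lemma \ref{L:ui}, we see that $\widetilde Q_T$ has compact level sets.

To prove (U), recall that a function of one variable with one-sided limits has countably many discontinuities. Since $Z_t$ has a density, Fubini's theorem gives
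\begin{equation}\label{E:cp}
\text{a.s., for a.e.\ $t$, the functions $b(t,\cdot)$ and $\sigma(t,\cdot)$ are continuous at $Z_t$.}
\end{equation}
Therefore $Y^{\ep,u}=\Gamma(Z;l',f,p)$ for any $p\in\mathcal P$, where $l'$ is $l$ with its sign changed on $\{\sigma(Z)<0\}$. Also $Z\in\mathcal R$ a.s. Fix a typical sample point, and take a subsequence along which $J(\ep_n,u_n)$ tends to its lower limit and $\|u_n\|$ converges. By (\ref{E:dom}), Lemma \ref{L:comp} applies, and it gives (U) with $Q=\widetilde Q_T$.

\subsection{Separation of Scales in Super Rough Models}\label{SS:3}
Let Assumption S hold. Extend $\tau$ by zero outside $(0,T)$, and put $m(x)=\int_0^x\tau(s)ds$. For $0<h<\ell$ define
\begin{gather*}
\lambda=\sqrt\ep\,\eta(h),\qquad \xi_t=\frac1{\eta(h)}\int_{(t-h)^+}^t\tau(t-s)dB_s,\\
V_t=\frac{\sqrt\ep}{\ell}\big(B_t-B_{(t-\ell)^+}\big),\qquad Aw(t)=\frac1\ell\int_{(t-\ell)^+}^tw(s)ds .
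\end{gather*}
For $t\ge h$, the variable $\xi_t$ is standard normal and independent of $\mathcal F_{t-h}$.

\begin{lemma}\label{L:scales}
One can choose $h=h(\ep)$ and $\ell=\ell(\ep)$ so that, as $\ep\to0$, we have $h/\ep\to0$, $\ep/\ell\to0$, $\ell\to0$, and the following hold.

\textup{(i)} $m(\ell)=o(\lambda)$, and $\|\K(w-Aw)\|\le2m(\ell)\|w\|$ for all $w\in L^2$.

\textup{(ii)} $\E\|V\|^2\to0$, and $\sqrt\ep\hB=\K V+\lambda\xi+R$ with $\E\|R\|^2=o(\lambda^2)$.
\end{lemma}
\begin{proof}
For $0<c<1$, the Cauchy--Schwarz inequality gives
\[
m(x)\le\sqrt{cx}\,\eta(cx)+\sqrt x\,\big(\eta(x)^2-\eta(cx)^2\big)^{1/2}.
\]
By slow variation, $m(x)=o(\sqrt x\,\eta(x))$. Hence $m(N\ep)=o(\sqrt{\ep/N}\,\eta(\ep/N))$ for every fixed $N$. Take $h=\ep/N$ and $\ell=N\ep$, where $N=N(\ep)\to\infty$ so slowly that $\ell\to0$ and
\begin{equation}\label{E:m}
m(\ell)=o(\sqrt h\,\eta(h)).
\end{equation}
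Let $\varphi=\ell^{-1}\one_{[0,\ell]}$. Since $\tau$ is nonincreasing on $(0,\infty)$, we have $\|\tau-\tau(\cdot-x)\|_{L^1(\mathbb R)}=2m(x)$ for $x>0$. So $\|\tau-\varphi*\tau\|_{L^1(\mathbb R)}\le2m(\ell)$. Part (i) follows from Young's inequality and (\ref{E:m}).

Clearly $\E\|V\|^2\le T\ep/\ell$. By the stochastic Fubini theorem, $R_t=\sqrt\ep\int_0^t\tilde\tau(t-s)dB_s$ with $\tilde\tau=\tau\one_{[h,\infty)}-\varphi*\tau$. We have $\|\tilde\tau\|_{L^1(\mathbb R)}\le3m(\ell)$ and $|\tilde\tau|\le m(\ell)/h$. Thus $\E\|R\|^2\le3T\ep\,m(\ell)^2/h=o(\lambda^2)$.
\end{proof}

\subsection{The Lower Bound in Theorem \ref{T:jump}}\label{SS:4}
The next lemma keeps the volatility process above a given path for a prescribed proportion of time, at negligible extra cost.

\begin{lemma}\label{L:steer}
Let $p\in\mathcal P$, and let $\kappa$ be a bounded Borel function on $[0,T]$. Suppose that $\kappa=0$ or that Assumption S holds. Then there are progressively measurable processes $\chi=\chi^\ep$, with values in $\{0,1\}$, and $r=r^\ep$ such that the following quantities tend to zero in probability:

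\textup{(i)} $\int_0^T(\chi-p)\phi\,dt$, for each $\phi\in L^1[0,T]$;

\textup{(ii)} $\|r\|$;

\textup{(iii)} $|\{t:\chi_t\ne\one_{\{N_t>0\}}\}|$, where $N=\sqrt\ep\hB+\K(\kappa(\chi-p)+r)$.
\end{lemma}
\begin{proof}
Suppose $\kappa=0$. If $z\ne0$ a.e.\ and $\K\zeta_j\to z$ a.e., then $\one_{\{\hB+j\K\zeta_j>0\}}\to\one_{\{z>0\}}$ a.e. The weak topology of $L^2$ is metrizable on bounded sets. So the definition of $\mathcal P$ gives a sequence $\zeta_n\in L^2$ for which $\one_{\{\hB+\K\zeta_n>0\}}$ satisfies (i) as $n\to\infty$. Take this indicator for $\chi$ and set $r=\sqrt\ep\zeta_n$, where $n=n(\ep)\to\infty$ so slowly that (ii) holds. The set in (iii) is empty.

Now suppose Assumption S holds. Let $\mathcal N$ be the standard normal distribution function. Since $\K(L^2)$ is dense in $L^2$, we can choose nonrandom $\zeta=\zeta^\ep$ with $\|\mathcal N(\K\zeta)-p\|\to0$ and $\lambda\|\zeta\|\to0$. Set
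\[
\chi=\one_{\{\xi+\K\zeta>0\}},\qquad w=\kappa(\chi-p),\qquad r=\lambda\zeta-V-Aw .
\]
For $t\ge h$ we have $\E\chi_t=\mathcal N(\K\zeta(t))$. The variables $\chi_t$ and $\chi_{t'}$ are independent when $|t-t'|>h$. This gives (i), first for bounded $\phi$ and then by approximation. It also gives
\[
\E\|Aw\|^2\le C\big(\|\mathcal N(\K\zeta)-p\|^2+h+h/\ell\big)\to0,
\]
and (ii) follows. Finally,
\[
N=\lambda(\xi+\K\zeta)+R+\K(w-Aw).
\]
By Lemma \ref{L:scales}, the last two terms are $o(\lambda)$ in $L^2(\PP\otimes dt)$. Since $\PP(|\xi_t+\K\zeta(t)|\le c)\le c$ for all $c>0$ and $t\ge h$, we obtain (iii).
\end{proof}

We now prove (L). Fix $l,f\in L^2$ and $p\in\mathcal P$, and put $y=\K f$. Subscripted coefficients and $\Delta$ are evaluated along $y$. It suffices to find controls for which
\begin{equation}\label{E:goal}
\|u^\ep\|\to\|(l,f)\|\quad\text{and}\quad Y^{\ep,u^\ep}\to\Gamma(y;l,f,p)\quad\text{in probability.}
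\end{equation}
Multiplying $l$ by the indicator of $\{|l|\le nv_p,\ |\Delta|\le n\}$ does not increase its norm, and it changes $\Gamma(y;l,f,p)$ arbitrarily little for large $n$. We may therefore assume that $l=\psi v_p$, where $\psi$ and $\kappa:=\rho\psi\Delta$ are bounded. In case (a) we have $\kappa=0$, so Lemma \ref{L:steer} applies in both cases. By stopping, we may assume that $\|r\|\le1$. Define
\[
u^\ep=\big(\bar\rho\psi\sigma_\chi,\ f+\kappa(\chi-p)+r\big).
\]
These controls lie in one class $\mathcal U_M$, and the corresponding process is $Z=y+N$.

By (ii), and by (i) with $\phi=\kappa k_t$, we have $N_t\to0$ in probability for each $t$. Together with (iii), (\ref{E:cp}), and (\ref{E:dom}), this shows that $b(Z)-b_\chi\to0$ in $L^1$ and $\sigma(Z)-\sigma_\chi\to0$ in $L^2$, in probability. Hence, up to an error that vanishes in $L^1$, the derivative of $Y^{\ep,u^\ep}$ equals
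\[
b_\chi+\rho\sigma_\chi f+\psi\big[\bar\rho^2a_\chi+\rho^2\Delta\,\sigma_\chi(\chi-p)\big].
\]
As $\chi\in\{0,1\}$, this expression has the form $\chi H_1+(1-\chi)H_0$ with nonrandom $H_0,H_1\in L^1$. By (i) and equicontinuity, its primitive converges uniformly, in probability, to the primitive of
\[
pH_1+(1-p)H_0=b_p+\rho\sigma_pf+\psi\big[\bar\rho^2a_p+\rho^2p(1-p)\Delta^2\big]=b_p+\rho\sigma_pf+v_pl .
\]
In the same way,
\[
\|u^\ep\|^2\to\|f\|^2+\int_0^T\big[\bar\rho^2\psi^2a_p+\kappa^2p(1-p)\big]dt=\|f\|^2+\|l\|^2 .
\]
This proves (\ref{E:goal}) and finishes the proof of Theorem \ref{T:jump}.

\subsection{Proof of Theorem \ref{T:meas}}\label{SS:5}
By Lemma \ref{L:ui}, the level sets of $Q_T^\circ$ are equicontinuous, so $Q_T^*$ is good. Since $\Psi$ is continuous, $\inf(Q_T^*+\Psi)=\inf(Q_T^\circ+\Psi)$.

Let $u=(l,f)$ be nonrandom with $f$ generic. Then $b(t,Z_t)\to b(t,\K f(t))$ in probability for a.e.\ $t$, and likewise for $\sigma$. By (\ref{E:dom}), $Y^{\ep,u}\to\Phi(l,f)$ in probability. This proves (L).

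To prove (U), let $u=(l,f)\in\mathcal U_M$ depend on $\ep$. We use the notation of Subsection \ref{SS:3} and set $y=\K(f+V)$. Let $\phi(t,x)$ be a Borel function with $|\phi|\le1$, and put $\phi^\lambda(t,x)=\E\phi(t,x+\lambda\gamma)$. This function is $\lambda^{-1}$-Lipschitz in $x$. Let $I\subset[0,T]$ be an interval.

\emph{Step 1: $\int_I[\phi(Z)-\phi^\lambda(y)]dt\to0$ in probability.} Put
\[
Z^-_t=\int_0^{(t-h)^+}\tau(t-s)(\sqrt\ep\,dB_s+f_sds),\qquad\Xi=\phi(Z)-\phi^\lambda(Z^-).
\]
Fix $t\ge h$. Let $\PP'$ be the Girsanov measure under which $B+\ep^{-1/2}\int_0^\cdot f\one_{(t-h,t]}ds$ is a Brownian motion. Under $\PP'$, the conditional law of $Z_t$ given $\mathcal F_{t-h}$ is normal with mean $Z_t^-$ and variance $\lambda^2$. Hence $\Xi_{t'}\Xi_t$ has $\PP'$-mean zero for $t'\le t-h$.

The relative entropy of $\PP$ with respect to $\PP'$ is $(2\ep)^{-1}\E\int_{t-h}^tf_s^2ds$. Pinsker's inequality gives
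\[
|\E\,\Xi_{t'}\Xi_t|\le4\Big(\ep^{-1}\E\int_{t-h}^tf_s^2ds\Big)^{1/2},\qquad t'\le t-h .
\]
Integrating in $t$ and $t'$, we get $\E(\int_I\Xi\,dt)^2\le C(h+M\sqrt{h/\ep})\to0$. Moreover, $Z^--y=R-(\tau\one_{(0,h)})*f$, so $\E\|Z^--y\|\le\E\|R\|+Mm(h)=o(\lambda)$. The Lipschitz bound for $\phi^\lambda$ finishes Step 1.

\emph{Step 2: a generic control with the same averages.} Divide $[0,T]$ into $n$ equal intervals $I_i$. Choose $\zeta_{n,i}\in L^2$ with $\sum_i\|\K\zeta_{n,i}-\one_{I_i}\|^2\le1/n$. On an extension of the probability space, set
\[
\zeta_n=n^{-1}\gamma_0\one_{[0,T]}+\sum_{i=1}^n\gamma_i\zeta_{n,i},
\]
where the $\gamma_i$ are independent of each other and of $(W,B)$. The covariance matrix of $(\K\zeta_n(t),\K\zeta_n(t'))$ tends to the identity in measure on $[0,T]^2$. Hence the total variation distance between the law of this vector and the standard normal law tends to zero in $L^1([0,T]^2)$.

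Let $n=n(\ep)\to\infty$ so slowly that $\lambda^2\E\|\zeta_n\|^2\to0$, and put
\[
\tilde f=f+V+\lambda\zeta_n,\qquad\tilde Z=\K\tilde f=y+\lambda\K\zeta_n .
\]
Conditioning on $(W,B)$ and computing the second moment, we find that $\int_I[\phi(\tilde Z)-\phi^\lambda(y)]dt\to0$ in probability. Also $\|\tilde f-f\|\to0$ in probability. For $t>0$ the variable $\tilde Z_t$ has a density, and a measurable function is approximately continuous almost everywhere. By Fubini's theorem, $\tilde f$ is a.s.\ generic.

\emph{Step 3: conclusion.} Apply Steps 1 and 2 to truncations of $b$ and $\sigma^2$, and remove the truncation by (\ref{E:dom}) and Lemma \ref{L:ui}. Along a subsequence, almost surely, $\|\tilde f-f\|\to0$ and
\begin{equation}\label{E:av}
\int_I[b(Z)-b(\tilde Z)]dt\to0,\qquad\|\sigma(Z)\one_I\|-\|\sigma(\tilde Z)\one_I\|\to0
\end{equation}
for all dyadic intervals $I\subset[0,T]$. Fix such a sample point. For each $t$, the sequence $\tilde Z_t$ is bounded and $Z_t-\tilde Z_t\to0$. The continuity of $\rho\sigma(t,\cdot)$ and uniform integrability give $\rho\sigma(Z)f-\rho\sigma(\tilde Z)\tilde f\to0$ in $L^1$.

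Fix a dyadic partition of $[0,T]$. On each of its intervals $I$, with the convention $0/0=0$, set
\[
\tilde l=c_I\frac{\sigma(\tilde Z)}{\|\sigma(\tilde Z)\one_I\|},\qquad c_I=\frac{\int_I\sigma(Z)l\,dt}{\|\sigma(Z)\one_I\|}.
\]
Since $|c_I|\le\|l\one_I\|$, we have $\|\tilde l\|\le\|l\|$. By (\ref{E:av}), $\int_I[\sigma(\tilde Z)\tilde l-\sigma(Z)l]dt\to0$. Thus $Y^{\ep,u}-\Phi(\tilde l,\tilde f)\to0$ at the partition points.

Both families of paths have a modulus of continuity that does not depend on $\ep$ or on the partition. So $\limsup\|Y^{\ep,u}-\Phi(\tilde l,\tilde f)\|_{\mathbb C_0}$ is arbitrarily small for a fine partition. Since $\tilde f$ is generic,
\[
\tfrac12\|(\tilde l,\tilde f)\|^2+\Psi(\Phi(\tilde l,\tilde f))\ge\inf(Q_T^\circ+\Psi).
\]
This gives (U), and Theorem \ref{T:meas} is proved.

\subsection{Proof of Theorem \ref{T:counter}}\label{SS:6}
\emph{Part \textup{(a)}.} We use the following theorem of Davies \cite{Dav}: a plane set $E$ of finite measure can be covered by a family of lines whose union exceeds $E$ only by a null set.

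Fix $n\ge1$ and apply the theorem to $[-2^{-n},2^{-n}]\times[0,1]$. The vertical lines of the family cover a null set. Hence some subfamily of lines that meet the rectangle and have uniformly bounded slopes covers more than half of it in outer measure. Translate the rectangle and this subfamily upwards until all these lines are at distance greater than $n^2$ from the origin. The rectangle becomes $E=[-2^{-n},2^{-n}]\times[c,c+1]$.

Choose $N$ so that, for every Borel set of measure at least $\frac14$ in $[c,c+1]$, one of $N$ independent copies of $2^{-n}\gamma$ falls into the set with probability at least $0.9$. Choose a closed disc centered at the origin whose complement has standard Gaussian measure at most $2^{-n}/N$. Choose an open set $O$ containing the lines, with $|O\setminus E|\le2^{-n}/N$.

Each of the lines lies in a thin open strip whose intersection with the disc is contained in $O$. Finitely many of these strips cover more than half of $E$. They can be taken in the form $\{z:\theta_j\cdot z\in A_j\}$, where $\theta_j\in\mathbb R^2$ is a unit vector and $A_j\subset(n^2,\infty)$ is a bounded open interval.

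Let $\gamma_0,\dots,\gamma_N$ be independent. Let $H_n(\ep)$ be the event that one of the points $\sqrt\ep(\gamma_0,\gamma_i)$, $1\le i\le N$, lies in one of these strips. Such a point lies in $E$, in $O\setminus E$, or outside the disc. Therefore
\begin{equation}\label{E:H}
\PP(H_n(\ep))\le2^{-n}(\ep^{-1/2}+\ep^{-1}+1),\qquad0<\ep\le1 .
\end{equation}
On the other hand, the strips cover a set of length at least $\frac14$ on at least a third of the vertical sections of $E$. So $\PP(H_n(4^{-n}))\ge0.9\cdot\frac23(2\pi e)^{-1/2}>\frac18$.

Now let $T=1$ and $I_n=[2^{-n},2^{-n+1}]$. Realize the variables belonging to the index $n$ as $\gamma_i=\int e_idB$, with $e_0,\dots,e_N$ orthonormal in $L^2[0,2^{-n}]$. Take disjoint closed intervals $I_{n,i,j}$ in the interior of $I_n$, and put $k_t=n^{-1}\theta_j\cdot(e_0,e_i)$ on $I_{n,i,j}$. Set $k_0=0$. Join these values by polygonal paths so that $k_t\in L^2[0,2^{-n}]$ and $0<\|k_t\|\le2/n$ on $I_n$. Then $t\mapsto k_t$ is continuous. Define
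\[
b(t,x)=\sum_{n,i,j}\omega_{n,i,j}(t)\phi_{n,j}(nx).
\]
Here $\omega_{n,i,j}\ge0$ is continuous, is supported in $I_{n,i,j}$, and has integral one. The function $\phi_{n,j}\ge0$ is continuous and is positive exactly on $A_j$. The terms with index $n$ vanish for $x\le n$, so $b$ is continuous.

The integral $\int_{I_n}b(\sqrt\ep\hB)dt$ is finite, and it is positive exactly on $H_n(\ep)$. By (\ref{E:H}) and the Borel--Cantelli lemma, the model is defined at every level $\ep\le1$. Multiplying the $\phi_{n,j}$ by large constants, we arrange that for $\ep=4^{-n}$ this integral exceeds $1$ with probability at least $\frac18$.

Suppose the LDP holds with a rate function $Q$. Let $g(I_n)$ denote the increment of $g$ over $I_n$. Along $\ep=4^{-n}$, the probability of the closed set $\mathcal A=\{g:\sup_ng(I_n)\ge\frac12\}$ has a positive lower limit. Hence $\inf_{\mathcal A}Q=0$. However, for fixed $n$,
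\[
\PP\big(X^{(\ep)}(I_n)>\tfrac14\big)\le\PP(H_n(\ep))+\PP\big(\sqrt\ep\,W(I_n)>\tfrac14\big)\le Ne^{-1/(2\ep)}+e^{-1/(16\ep)} .
\]
So $Q\ge\frac1{16}$ on each open set $\{g:g(I_n)>\frac14\}$. These sets cover $\mathcal A$, which is a contradiction.

\medskip
\emph{Part \textup{(b)}.} Let $T=2$, $\ep_n=4^{-n^2}$, $d_n=1/\ep_n$, and $\mu_n=\ep_n^{3/2}$ for $n\ge1$. Regard $(1,2]$ as a probability space, and choose on it independent Borel functions $i_n$ and $r_n$. Let $i_n$ be uniform on $\{1,\dots,d_n\}$, and let $r_n$ take the values $-1,0,1$ with probabilities $\frac14,\frac12,\frac14$. We may assume that for every $t$ some $r_n(t)$ is nonzero.

Let $e_{n,i}$ be orthonormal in $L^2[0,1]$, and put $\gamma_{n,i}=\int e_{n,i}dB$. Fix a nonzero $\phi\in C^2(\mathbb R)$ supported in $[1,2]$, with $0\le\phi\le1$ and $|\phi''|\le\frac12$. Put $c=\E\phi(\gamma)>0$. For $t\le1$ set $k_t=\one_{[0,t]}$ and $b=0$. For $t>1$ set
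\[
k_t=\sum_n\ep_nr_n(t)e_{n,i_n(t)},\qquad b(t,x)=\sum_n(2r_n(t)^2-1)\phi(x/\mu_n).
\]
The terms of the second sum have disjoint supports. So $|b|\le1$, and $b(t,\cdot)$ is continuous away from zero. The paths of $\hB$ are bounded because $\sum_n\ep_n\E\max_i|\gamma_{n,i}|<\infty$. We have $X_2^{(\ep)}=U+\sqrt\ep W_2-\ep$, where $U=\sum_nU_n$ and
\[
U_n=\int_1^2(2r_n^2-1)\,\phi\big(\Theta_n+r_n\sqrt{\ep/\ep_n}\,\gamma_{n,i_n}\big)dt,\qquad\Theta_n=\frac{\sqrt\ep}{\mu_n}\sum_{j\ne n}\ep_jr_j\gamma_{j,i_j}.
\]
The term $\Theta_n$ does not involve $r_n$, $i_n$, or the variables $\gamma_{n,i}$. Consequently,
\begin{equation}\label{E:Un}
U_n\le\frac\ep8\sum_i\gamma_{n,i}^2,\qquad\E e^{d_nU_n}\le\big(1+\sqrt{\ep_n/\ep}\big)^{d_n}.
\end{equation}
For the first bound, average over $r_n$, which produces a quarter of a second difference of $\phi$. For the second, discard the set $\{r_n=0\}$, average over $i_n$, and apply Jensen's inequality to the remaining average. Then condition on $\Theta_n$ and use $e^{\phi}\le1+(e-1)\one_{[1,2]}$.

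First let $\ep=\sqrt{\ep_m\ep_{m+1}}$. Apply H\"older's inequality with exponent $2$ for $\sum_{n\le m}U_n$ and with exponents $\ep d_n$ for $U_n$, $n>m$. By (\ref{E:Un}),
\[
\ep\log\E e^{U/\ep}\le\ep\sum_{n\le m}d_n+\sum_{n>m}\sqrt{\ep_n/\ep}\to0\qquad(m\to\infty).
\]
Along this sequence, therefore, $\limsup\ep\log\PP(X_2^{(\ep)}>c/6)<0$.

Next let $\ep=\ep_m$. Let $E_m$ be the event that $|\gamma_{n,i}|\le\ep_m/m$ for all $n<m$ and all $i$. Then $\log\PP(E_m)\ge-Cm^2d_{m-1}=o(1/\ep_m)$. Fix $t>1$ and condition on $E_m$. Then
\[
\sqrt{\ep_m}\hB_t/\mu_m=r_m(t)\gamma_{m,i_m(t)}+o(1)\quad\text{in probability.}
\]
So the terms of $b(t,\sqrt{\ep_m}\hB_t)$ with $n<m$ vanish with probability tending to one. The same holds for the terms with $n>m$. Indeed, they vanish unless $|\hB_t|\le2\ep_{m+1}$, and the first nonzero term in the series for $\hB_t$ makes the conditional density of $\hB_t$ at most $C_tm/\ep_m$.

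It follows that $\E[b(t,\sqrt{\ep_m}\hB_t)\mid E_m]-c\,r_m(t)^2\to0$. By bounded convergence, $\E[U\mid E_m]\to c/2$. Since $U\le1$, we get $\PP(U\ge c/4\mid E_m)\ge c/4-o(1)$. As $W$ is independent of $B$, this gives $\ep\log\PP(X_2^{(\ep)}\ge c/5)\to0$ along $\ep=\ep_m$.

A rate function would thus have infimum zero on $\{g:g(2)\ge c/5\}$ and a positive infimum on the larger set $\{g:g(2)>c/6\}$. This is impossible.

\medskip
\emph{Part \textup{(c)}.} Let $g(t)=t$. The choice $f=0$, $p=\frac12$, $l=2$ in (\ref{E:Qj}) shows that $\widetilde Q_T(g)\le4$. Put $z=\sqrt\ep B^+$. Tanaka's formula gives $X_t^{(\ep)}\le z_t-\int_0^tz_sds$. If $\|X^{(\ep)}-g\|_{\mathbb C_0}<0.1$, then Gronwall's lemma gives $z_2\ge0.9e^2-1>5$. The probability of this event is at most $e^{-25/(4\ep)}$, and $\frac{25}4>4$. This finishes the proof of Theorem \ref{T:counter}.

\end{document}
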